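\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\ModR}{\hbox{{\rm Mod-}}R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\cf}{cf}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{On the existence of left and right almost split maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that the domain of a left almost split map of modules, over an arbitrary ring, is pure-injective. These domains are therefore precisely the neg-isolated pure-injective modules. This completes the answer to a question of M.~Auslander, whose right-hand half was settled by J.~\v Saroch. We also extend \v Saroch's theorem from module categories to all Grothendieck categories. As an application of the method, every $\aleph_n$-pure-injective module is pure-injective.
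\end{abstract}

\maketitle

\section{Introduction}

An almost split sequence is made of a left and a right almost split map, and each of the two makes sense on its own. In 1975, Auslander asked which modules are the domains of left almost split maps, and which are the codomains of right almost split maps, in the category $\ModR$ of all modules over a ring (\cite{Au75}; see also the survey \cite{Tr}).

For right almost split maps the answer is known. Auslander constructed such a map for each finitely presented module with local endomorphism ring, and \v Saroch proved that no other codomains occur \cite[Theorem~4.4]{Sa}. His argument also covers finitely accessible additive categories. It starts by writing the codomain as a direct limit of finitely presented objects.

On the left, the answer is known for pure-injective modules: such a module is the domain of a left almost split map exactly when it is neg-isolated (\cite{CB}, \cite[\S5.3.5]{Pr}). Moreover, the first term of an almost split \emph{sequence} is pure-injective by \cite[Corollary~4.5]{Sa}. The proof of this corollary needs the right almost split map in the sequence, so it does not apply to a left almost split map alone.

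The remaining problem has a set-theoretic side. The domain of a left almost split map is easily seen to be $\lambda$-pure-injective for some cardinal $\lambda$. Cort\'es-Izurdiaga and \v Saroch \cite{CS} proved that $\lambda$-pure-injective modules are pure-injective if $0^\sharp$ does not exist, which disposes of the problem under that hypothesis. Their conclusion fails in the presence of large cardinals. If $\lambda$ is strongly compact, then even the group $\mathbb Z_{(p)}$, whose endomorphism ring is local, is $\lambda$-pure-injective.

Our main result, Theorem~\ref{t:main}, answers both halves of Auslander's question without any additional axioms. Its first and principal part says that \emph{a module is the domain of a left almost split map if and only if it is a neg-isolated pure-injective module}. Its second part says that \emph{in any Grothendieck category, an object is the codomain of a right almost split map if and only if it is finitely presented and has local endomorphism ring}. This contains \cite[Theorem~4.4]{Sa}, and no supply of finitely presented objects is assumed.

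The proof solves a large system of linear equations over a module $A$ by averaging solutions of its small subsystems. The averages are taken with homomorphisms $A^W\to A$, which we call means. We construct them in two stages. A combinatorial argument first gives a mean which is correct up to errors satisfying the summation condition of Jensen and Lenzing. An algebraic argument then removes the errors. The second stage relies on a version of the tree counting argument from \cite{Sa}, which also yields the result on Grothendieck categories.

\smallskip

Notation and known results are collected in \S2, and the means are constructed in \S3. The main theorem is proved in \S4. In \S5, we apply the construction to $\lambda$-pure-injective modules and confirm a suggestion made in \cite{CS}.

\section{Preliminaries}

We work in ZFC. Rings are unital, and modules are right modules unless we say otherwise.

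A morphism $f:A\to B$ in an additive category is \emph{left almost split} if the morphisms with domain $A$ which factorize through $f$ are exactly those which are not split monomorphisms. In this case, the endomorphisms of $A$ without a left inverse form the left ideal $\Hom(B,A)f$, so $\End(A)$ is local. \emph{Right almost split} morphisms are defined dually, and their codomains have local endomorphism rings. An object $C$ is \emph{finitely presented} if $\Hom(C,-)$ preserves direct limits.

A \emph{system over} a module $A$ is a set of $R$-linear equations $\rho_j(x)=a_j$ ($j\in J$) with $a_j\in A$. Each equation involves finitely many unknowns, but the set of all unknowns is arbitrary. We abbreviate the system to $\rho(x)=a$. For an infinite cardinal $\theta$, an embedding $A\subseteq B$ is \emph{$\theta$-pure} if each system of fewer than $\theta$ equations over $A$ which is solvable in $B$ is solvable in $A$. \emph{Pure} means $\aleph_0$-pure. An embedding splits if and only if it is $\theta$-pure for all $\theta$, since a retraction is a solution of a system with one unknown for each element of $B$.

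We write $\PE(A)$ for the pure-injective envelope of $A$. For homomorphisms $u,v$, we write $u\equiv v$ if $u-v$ factorizes through a pure-injective module. This relation is compatible with addition and composition. A map into a product is $\equiv0$ if all its components are. A map which is $\equiv 0$ extends along any pure embedding of its domain.

Consider the Grothendieck category of additive functors from finitely presented left $R$-modules to abelian groups. The assignment $M\mapsto M\otimes_R-$ is a full embedding of $\ModR$ into this category. A map $f$ is a pure embedding if and only if $f\otimes_R-$ is a monomorphism. The injective functors are, up to isomorphism, the $M\otimes_R-$ with $M$ pure-injective. For these facts, see \cite[\S12.1]{Pr}. A pure-injective module $A$ is \emph{neg-isolated} if $A\otimes_R-$ has an essential simple subfunctor.

The next result is known (\cite{CB}, \cite[\S5.3.5]{Pr}). We include a proof for convenience.

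\begin{prop}\label{p:neg}
A pure-injective module $A$ is the domain of a left almost split map in $\ModR$ if and only if it is neg-isolated. The map can then be chosen with finitely presented cokernel.
\end{prop}

\begin{proof}
Let $f:A\to B$ be left almost split. It is not a pure embedding, so $S=\Ker(f\otimes_R-)$ is non-zero. Let $S'$ be any non-zero subfunctor of $A\otimes_R-$. Embedding the quotient by $S'$ into an injective functor, we get $S'=\Ker(k\otimes_R-)$ for some $k:A\to X$. This $k$ does not split, so it factorizes through $f$, and $S\subseteq S'$. Thus $S$ is simple and essential.

Conversely, let $S\subseteq A\otimes_R-$ be simple and essential, and choose $F$ and $0\ne z\in S(F)$. A map $k:A\to X$ fails to be a split monomorphism if and only if $(k\otimes_RF)(z)=0$. A finite presentation of $F$ turns this condition into the solvability in $X$ of $\rho(x)=k(a)$, where $\rho(x)=a$ is a fixed finite system over $A$. Let $B$ be obtained from $A$ by freely adjoining a solution of this system. The canonical map $A\to B$ is as required.
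\end{proof}

For right almost split maps we use two published results.

\begin{thm}[{\cite[Theorem~1.1]{Kr}}]\label{t:Kr}
Let $Y$ be a module and $H$ an additive subfunctor of the restriction of $\Hom_R(-,Y)$ to finitely presented modules. There is a map $g:X\to Y$ with the following property: a map $k:X'\to Y$ factorizes through $g$ if and only if $kh\in H(F)$ for all $h:F\to X'$ with $F$ finitely presented.
\end{thm}

\begin{thm}[{Gabriel--Popescu \cite{GP}}]\label{t:GP}
Every Grothendieck category is equivalent to a full subcategory of some $\ModR$ whose inclusion has an exact left adjoint.
\end{thm}

Each ordinal is the set of all smaller ordinals. We write $[\Lambda]^{<\theta}$ for the set of subsets of $\Lambda$ of cardinality $<\theta$, and ${}^\mu\lambda$ for the set of functions $\mu\to\lambda$. Filters are proper. A filter is \emph{$\theta^+$-complete} if it is closed under intersections of at most $\theta$ sets.

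For sets $X\subseteq W$, we identify the power $A^X$ with the direct summand of $A^W$ formed by the functions vanishing outside $X$. The diagonal map $A\to A^X\subseteq A^W$ is denoted by $\Delta_X$, and $\Delta=\Delta_W$.

\section{Construction of means}

Fix a module $A$. A \emph{mean} on a set $W$ is a homomorphism $m:A^W\to A$ with $m\Delta=1$. It \emph{respects} a filter $\mathcal G$ on $W$ if it vanishes on $A^{W\setminus G}$ for each $G\in\mathcal G$. Such a mean exists if and only if the diagonal embedding of $A$ into the reduced power $A^W/\mathcal G$ splits.

If $W$ is a set of subsets of a set $\Lambda$, put $Y_i=\{S\in W\mid i\notin S\}$ for $i\in\Lambda$. A mean on $W$ is \emph{fine} if it vanishes on every $A^{Y_i}$. Our aim is to construct fine means. The errors which we allow along the way are of the following kind.

\begin{defn}
A family of homomorphisms $(u_t:M_t\to A\mid t\in T)$ \emph{has a sum} if some homomorphism $\Sigma:\prod_{t\in T}M_t\to A$ restricts to $u_t$ on each $M_t$. A single map $u$ is \emph{summable} if the constant family $(u\mid t\in T)$ has a sum for every set $T$. A family is \emph{negligible} if it has a sum and all its members are summable.
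\end{defn}

The definition is modelled on \cite[Theorem~7.1]{JL}, by which a module is pure-injective if and only if its identity map is summable. We will use the following immediate facts.
\begin{itemize}
\item Summable maps form a two-sided ideal of $\ModR$. A map into a product is summable if all its components are.
\item Subfamilies of a negligible family, and termwise sums of two negligible families, are negligible. If $(u_t)$ is negligible, then so is any family of the form $(wu_tv_t)$.
\item As $\Hom_R(M,A)$ is a set, there is an infinite cardinal $\lambda(M,A)$ such that $u:M\to A$ is summable as soon as the family of $\lambda(M,A)$ copies of $u$ has a sum.
\end{itemize}

The first lemma adapts to summable maps the tree and the cardinal counting of \cite[\S3 and Lemma~4.1]{Sa}, where the counting is attributed to Hunter.

\begin{lem}\label{l:tree}
Let $q\in\End_R(M)$ be summable and let $\mu$ be an infinite regular cardinal. There is a homomorphism $e:M^\mu\to M$ which satisfies $e\Delta=q$ and vanishes on $M^\alpha$ for all $\alpha<\mu$.
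\end{lem}

\begin{proof}
Take a strong limit cardinal $\lambda>|M|+\mu$ of cofinality $\mu$. Then $\lambda^{<\mu}=\lambda$ and $\lambda^\mu=2^\lambda$. Put $T={}^\mu\lambda$, and let $\Sigma:M^T\to M$ be a sum of copies of $q$. For distinct $\zeta,\eta\in T$, let $d(\zeta,\eta)$ be the least ordinal at which they differ. For $Z\subseteq T$ and $\zeta\in T$, define $e_{Z,\zeta}:M^\mu\to M$ by
$$e_{Z,\zeta}(x)=\Sigma\bigl((x(d(\zeta,\eta)))_{\eta\in Z\setminus\{\zeta\}}\bigr).$$
Let $x\in M^\alpha$ with $\alpha<\mu$. The $\eta$th entry of the argument of $\Sigma$ is zero if $\eta\restriction\alpha=\zeta\restriction\alpha$. For all other $\eta$, the ordinal $d(\zeta,\eta)$ is determined by $\eta$ and $\zeta\restriction\alpha$. Hence $e_{Z,\zeta}\restriction M^\alpha$ depends only on $Z$ and $\zeta\restriction\alpha$.

Assign to $Z$ the list of all these restrictions, indexed by the sequences $\zeta\restriction\alpha$, together with the map $\Sigma\Delta_Z$. This is a list of $\lambda$ functions between sets of size at most $\lambda$, so there are at most $2^\lambda$ possible lists. Since $T$ has $2^{2^\lambda}$ subsets, two distinct sets $Z,Z'$ have the same list. We may assume that there is $\zeta\in Z'\setminus Z$. Then $e=e_{Z,\zeta}-e_{Z',\zeta}$ vanishes on each $M^\alpha$, and
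$$e\Delta=\Sigma\Delta_Z-(\Sigma\Delta_{Z'}-q)=q.$$
\end{proof}

\begin{lem}\label{l:invert}
Let $q\in\End_R(M)$ be summable.
\begin{enumerate}
\item If $M\subseteq E$ is pure and $1-q$ extends to a map $E\to M$, then $M$ is a direct summand of $E$.
\item There is $v\in\End_R(M)$ with $v(1-q)\equiv1\equiv(1-q)v$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$. Suppose not. Among the systems over $M$ solvable in $E$ but not in $M$, choose one, $\rho(x)=a$, whose set $J$ of equations has the least cardinality. By purity, $J$ is infinite. Put $\mu=\cf(|J|)$, and write $J$ as an increasing union of sets $J_\alpha$ ($\alpha<\mu$) of smaller cardinality. The equations in $J_\alpha$ have a solution $x^\alpha$ in $M$, where unknowns not occurring in them get the value $0$.

Take $e$ from Lemma~\ref{l:tree} and apply it to $(x^\alpha)_{\alpha<\mu}$, separately for each unknown. The resulting tuple $x$ satisfies
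$$\rho_j(x)=e\bigl((\rho_j(x^\alpha))_{\alpha<\mu}\bigr)=e\Delta(a_j)=q(a_j)\qquad(j\in J).$$
The extension of $1-q$ carries a solution in $E$ to a tuple $y$ in $M$ with $\rho(y)=(1-q)(a)$. Hence $\rho(x+y)=a$, a contradiction.

\smallskip

$(2)$. Let $\iota:M\to\PE(M)$ be the inclusion. The map $(1-q,\iota):M\to M\oplus\PE(M)$ is a pure embedding along which $1-q$ extends. It splits by $(1)$, so $1-q$ is left invertible in the ring $\End_R(M)/{\equiv}$. This holds for every element of the ideal of summable endomorphisms. The image of this ideal therefore lies in the Jacobson radical of $\End_R(M)/{\equiv}$, and $(2)$ follows.
\end{proof}

We now pass from sets of size $\theta$ to sets of size $<\theta$, at the cost of negligible errors. For ultrafilters, arguments of this kind go back to Kunen and Prikry \cite{KP} and Ketonen \cite{Ke}; see \cite{BM} for the connection with abelian groups. The splitting of $\lambda\times\lambda^+$ at the end of the proof follows Sierpi\'nski's decomposition of a square into two sets with small sections.

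\begin{prop}\label{p:almost}
Let $\theta$ be an infinite cardinal, and assume that each $\theta^+$-complete filter is respected by a mean. Then, for every set $\Lambda$, there is a mean $m$ on $\Omega=[\Lambda]^{<\theta}$ such that the family $(m\restriction A^{Y_i}\mid i\in\Lambda)$ is negligible.
\end{prop}

\begin{proof}
Put $D=A^\Omega$. Fix a regular cardinal $\lambda$ greater than $|\Lambda|$, $\lambda(D,A)$ and $2^{|\Hom_R(D,A)|}$.

\smallskip

\noindent\emph{Claim.} Let $\tau\geq\lambda$ be regular, let $n$ be a mean on a set $W$, and let $Z_w\in[\tau]^{<\theta}$ for $w\in W$. There are a function $S:W\to\Omega$ and an ordinal $\gamma^*<\tau$ with the following property. If $\gamma^*\leq\xi<\tau$ and, for each $i\in\Lambda$, a map $u_i:D\to A$ factorizes through the restriction of $n$ to
$$A^{\{w\in W\,\mid\,\xi\in Z_w,\ i\notin S(w)\}},$$
then the family $(u_i\mid i\in\Lambda)$ is negligible.

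\smallskip

For $\gamma\leq\alpha<\beta<\tau$, put
$$W(\gamma,\alpha,\beta)=\{w\in W\mid Z_w\setminus\gamma\neq\emptyset\ \hbox{ and }\ \alpha\leq\min(Z_w\setminus\gamma)<\beta\}.$$
Let $\Pi(\gamma,\alpha)$ be the set of maps $D\to A$ which factorize through $n\restriction A^{W(\gamma,\alpha,\beta)}$ for some $\beta$. For fixed $\gamma$, these sets decrease as $\alpha$ grows. By the choice of $\lambda$, they have a constant value $\Pi(\gamma)$ from some ordinal $\gamma'$ on, where $\gamma<\gamma'<\tau$.

Every family $(v_k\mid k<\tau)$ in $\Pi(\gamma)$ has a sum. Indeed, we can recursively choose pairwise disjoint intervals $[\alpha_k,\beta_k)$ above $\gamma'$, and maps $h_k:D\to A^{W(\gamma,\alpha_k,\beta_k)}$, such that $v_k=nh_k$. The sets $W(\gamma,\alpha_k,\beta_k)$ are pairwise disjoint. So $\prod_kh_k$ maps $D^\tau$ into $A^W$, and its composite with $n$ is a sum. Since $\tau\geq\lambda(D,A)$, it follows that every family of at most $\tau$ members of $\Pi(\gamma)$ is negligible.

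For unboundedly many $\gamma<\tau$, the set $\Pi(\gamma)$ has the same value $\Pi$. Among these $\gamma$, choose $\gamma_i$ ($i\in\Lambda$) so that the intervals $[\gamma_i,\gamma_i')$ are pairwise disjoint. Let $\gamma^*<\tau$ be above all $\gamma_i'$, and put
$$S(w)=\{i\in\Lambda\mid Z_w\cap[\gamma_i,\gamma_i')\neq\emptyset\}.$$
Then $|S(w)|\leq|Z_w|<\theta$. If $\xi\geq\gamma^*$, $\xi\in Z_w$ and $i\notin S(w)$, then $w\in W(\gamma_i,\gamma_i',\xi+1)$. Hence each $u_i$ belongs to $\Pi(\gamma_i,\gamma_i')=\Pi$, and the Claim is proved.

\smallskip

Now let $W$ be the set of pairs $w=(w_0,w_1)$ of injective partial functions into $\theta$, with $\Dom(w_0)\subseteq\lambda$ and $\Dom(w_1)\subseteq\lambda^+$. The sets
$$\{w\in W\mid E_0\subseteq\Dom(w_0),\ E_1\subseteq\Dom(w_1)\},$$
where $E_0\subseteq\lambda$ and $E_1\subseteq\lambda^+$ have size at most $\theta$, generate a $\theta^+$-complete filter. Let $n$ be a mean respecting it. Below, an inequality is regarded as false if one of its sides is undefined.

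For each $\eta<\lambda^+$, apply the Claim with $\tau=\lambda$ to the sets
$$Z_w=\{\zeta<\lambda\mid w_0(\zeta)<w_1(\eta)\},$$
obtaining $S^0_\eta$ and $\gamma^0_\eta<\lambda$. For each $\zeta<\lambda$, apply it with $\tau=\lambda^+$ to the sets
$$Z_w=\{\eta<\lambda^+\mid w_1(\eta)\leq w_0(\zeta)\},$$
obtaining $S^1_\zeta$ and $\gamma^1_\zeta<\lambda^+$. In both cases $|Z_w|<\theta$, by injectivity of $w_0$ and $w_1$.

Fix $\eta<\lambda^+$ above all the ordinals $\gamma^1_\zeta$, and then fix $\zeta<\lambda$ above $\gamma^0_\eta$. The sets
$$W_0=\{w\mid w_0(\zeta)<w_1(\eta)\},\qquad W_1=\{w\mid w_1(\eta)\leq w_0(\zeta)\}$$
are disjoint, and their union belongs to the filter. Let $S:W\to\Omega$ agree with $S^0_\eta$ on $W_0$ and with $S^1_\zeta$ on $W_1$. Define a mean on $\Omega$ by $m(x)=n(x\circ S)$.

Let $\pi_i:D\to A^{Y_i}$ be the projection. Then $m\pi_i=u_i^0+u_i^1$, where
$$u_i^j(x)=n\bigl((\pi_i(x)\circ S)\restriction W_j\bigr).$$
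The argument of $n$ here is supported on $\{w\in W_j\mid i\notin S(w)\}$. The Claim, with $\xi=\zeta$ for $j=0$ and with $\xi=\eta$ for $j=1$, shows that both families $(u_i^j\mid i\in\Lambda)$ are negligible. Hence so is $(m\restriction A^{Y_i}\mid i\in\Lambda)$.
\end{proof}

The next step removes the errors. Let $\kappa\leq\theta$ be infinite cardinals and $I=[\theta]^{<\kappa}$. For $s\in I$, define endomorphisms $\delta_s$ and $\varepsilon_s$ of $A^I$ by
$$(\delta_sx)(t)=x(s\cup t),\qquad \varepsilon_s=1-\delta_s.$$
These are commuting idempotents. The image $N_s$ of $\varepsilon_s$ consists of the functions vanishing at all $t\supseteq s$. Thus $N_s+N_t=N_{s\cup t}$ and $N_{\{i\}}=A^{Y_i}$.

Let $L\subseteq A^I$ be a submodule invariant under all $\delta_t$. For a homomorphism $\varphi:L\to K$, let $\hat\varphi:L\to K^I$ be the map with components $\varphi\delta_t$ ($t\in I$). If $K=A$, then $\hat\varphi\delta_s=\delta_s\hat\varphi$ and $\hat\varphi\varepsilon_s=\varepsilon_s\hat\varphi$ on $L$. If $\varphi$ is a mean on $I$, then $\hat\varphi\Delta=\Delta$, and the components of $\Delta\varphi-\hat\varphi$ are the maps $\varphi\varepsilon_t$.

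\begin{prop}\label{p:exact}
If there is a mean $r$ on $I$ such that the family $(r\varepsilon_s\mid s\in I)$ is negligible, then there is a fine mean on $I$.
\end{prop}

\begin{proof}
\emph{Step 1. There is a mean $l$ on $I$ with $l\varepsilon_s\equiv0$ for all $s\in I$.}

The endomorphism $\Delta r-\hat r$ of $A^I$ is summable, since its components are. Put $U=1+\Delta r-\hat r$. By Lemma~\ref{l:invert}$(2)$, there is $V$ with $VU\equiv1$. From $U\Delta=\Delta$ we get $rV\Delta\equiv1$. So
$$l=rV+(1-rV\Delta)r$$
is a mean with $l\equiv rV$. Now $r\equiv lU=l+r-l\hat r$, that is, $l\equiv l\hat r$. Consequently,
$$l\varepsilon_s(1-\hat r\varepsilon_s)=(l-l\hat r)\varepsilon_s\equiv0.$$
The components of $\hat r\varepsilon_s$ are the summable maps $r\varepsilon_s\delta_t$. By Lemma~\ref{l:invert}$(2)$ again, we may cancel $1-\hat r\varepsilon_s$, which gives $l\varepsilon_s\equiv0$.

\smallskip

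\emph{Step 2. There are a mean $m$ on $I$, a pure-injective module $K$, a map $p:K\to A$ and maps $w_s:A^I\to K$ such that $m\varepsilon_s=pw_s$ for all $s\in I$.}

The gain over Step~1 is that $p$ does not depend on $s$. Put $m=r\hat l$. The components of $\hat l\varepsilon_s$ are $l\varepsilon_s\delta_t\equiv0$, so $\hat l\varepsilon_s=b_sc_s$ for some $c_s:A^I\to K_s$ and $b_s:K_s\to A^I$ with $K_s$ pure-injective. Therefore
$$m\varepsilon_s=r\varepsilon_s\hat l\varepsilon_s=(r\varepsilon_s)b_sc_s.$$
Put $K=\prod_{s\in I}K_s$. Let $p$ be a sum of the family $(r\varepsilon_sb_s\mid s\in I)$, and let $w_s$ be $c_s$ followed by the inclusion of $K_s$ into $K$.

\smallskip

\emph{Step 3. Let $N=\sum_{s\in I}N_s$, and let $v:A^I\to A$ be evaluation at $\emptyset$. There are maps $\psi:N\to A$ and $\chi:N\to K$ such that, on $N$,}
$$\psi=v+m\hat\psi+p\chi.\eqno(*)$$

The argument follows the pattern of Eklof's lemma. Consider the triples $(L,\psi,\chi)$, where $L$ is a sum of some of the modules $N_s$, and $\psi:L\to A$, $\chi:L\to K$ satisfy $(*)$ on $L$. Each such $L$ is invariant under all $\delta_t$. It is also pure in $A^I$, being a directed union of direct summands. There is a triple with $L=0$, and Zorn's lemma gives a maximal triple $(L,\psi,\chi)$. Let $s\in I$. It suffices to extend this triple to $L'=L+N_s$. Note that $\delta_sL'\subseteq L$.

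Since $K$ is pure-injective, $\chi$ and $w_s\hat\psi$ extend to maps $\chi':L'\to K$ and $\sigma:L'\to K$, respectively. Define $\psi':L'\to A$ by
$$\psi'=\psi\delta_s+v\varepsilon_s+p\sigma+p\chi'\varepsilon_s.$$
On $L$ we have $p\sigma=m\varepsilon_s\hat\psi=m\hat\psi\varepsilon_s$, so there the last three terms add up to $\psi\varepsilon_s$, by $(*)$. Thus $\psi'$ extends $\psi$, and the map
$$d=v+m\widehat{\psi'}+p\chi'-\psi':L'\to A$$
vanishes on $L$. Then $\hat d$ vanishes on $L$ too. Hence $\delta_s\hat d=\hat d\delta_s=0$ on $L'$, and so
$$m\hat d=m\varepsilon_s\hat d=pw_s\hat d.$$
The maps $\psi''=\psi'+d$ and $\chi''=\chi'-w_s\hat d$ extend $\psi$ and $\chi$. They satisfy $(*)$ on $L'$, since
$$v+m\widehat{\psi''}+p\chi''=v+m\widehat{\psi'}+p\chi'=\psi'+d=\psi''.$$

\smallskip

\emph{Step 4. There is a mean on $I$ vanishing on $N$.}

Composing $(*)$ with $\delta_t$ for all $t\in I$, we obtain $\hat\psi=j+\hat m\hat\psi+p^I\hat\chi$. Here $j:N\to A^I$ is the inclusion, and $p^I:K^I\to A^I$ acts coordinatewise. Apply $m$ and use $m=m\Delta m$ to get
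$$m\restriction N=m(\Delta m-\hat m)\hat\psi-mp^I\hat\chi.$$
The components of $\Delta m-\hat m$ are $m\varepsilon_t\equiv0$, and $K^I$ is pure-injective. Hence $m\restriction N\equiv0$.

The module $N_s\oplus\Img(\Delta)$ consists of the functions constant on $\{t\in I\mid t\supseteq s\}$, so it is a direct summand of $A^I$. The directed union $N\oplus\Img(\Delta)$ is therefore pure in $A^I$. It follows that some $\pi:A^I\to A$ agrees with $m$ on $N$ and vanishes on $\Img(\Delta)$. Then $m-\pi$ is a mean vanishing on $N$; in particular, it is fine.
\end{proof}

For singular cardinals, we need one more way of correcting a mean.

\begin{lem}\label{l:chain}
Let $\theta$ be an infinite cardinal and $m$ a mean on $\theta$ such that $u_\alpha=m\Delta_{\theta\setminus\alpha}$ is an automorphism of $A$ for every $\alpha<\theta$. Then there is a mean on $\theta$ which vanishes on $A^\alpha$ for all $\alpha<\theta$.
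\end{lem}

\begin{proof}
For $x\in A^\theta$ and $\alpha<\theta$, define $x^{[\alpha]}\in A^\theta$ by $x^{[\alpha]}(\beta)=x(\min(\alpha,\beta))$. Define an endomorphism $V$ of $A^\theta$ by
$$(Vx)(\alpha)=m(x^{[\alpha]})=m(x\restriction\alpha)+u_\alpha(x(\alpha)).$$
The last expression shows, by transfinite recursion, that $Vx=y$ has a unique solution for each $y$. So $V$ is an automorphism. Moreover, $V\Delta=\Delta$ and $V(x^{[\alpha]})=(Vx)^{[\alpha]}$.

Consider the mean $mV^{-1}$. Let $y\in A^\alpha$ and $x=V^{-1}y$. As $y=y^{[\alpha]}$, we have $x=x^{[\alpha]}$. Hence $m(x)=(Vx)(\alpha)=y(\alpha)=0$.
\end{proof}

\section{The main theorem}

We first record the consequence of Lemma~\ref{l:invert} which is needed for right almost split maps. A family of homomorphisms $(h_t:X\to Y\mid t\in T)$ is \emph{locally finite} if each element of $X$ is killed by all but finitely many $h_t$. The pointwise sum $\sum_th_t$ is then defined.

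\begin{prop}\label{p:sums}
Let $f:B\to Y$ be a homomorphism of modules. Assume that the maps factorizing through $f$ are closed under pointwise sums of locally finite families. Then a map $h:X\to Y$ factorizes through $f$ whenever its composite with each map from a finitely presented module into $X$ does.
\end{prop}

\begin{proof}
Let $p:E\to X$ be the pullback of $f$ along $h$, and put $M=\Ker(p)$. A map $k$ into $X$ factorizes through $p$ if and only if $hk$ factorizes through $f$. So $p$ is a pure epimorphism, and we have to show that it splits.

For a set $T$, let $L\subseteq E^T$ consist of the tuples $(e_t)$ with $p(e_t)=0$ for almost all $t$. The map $L\to X$, $(e_t)\mapsto\sum_tp(e_t)$, is the pointwise sum of a locally finite family of maps factorizing through $p$. By the assumption, it equals $pg$ for some $g:L\to E$. Note that $g(M^T)\subseteq M$.

Let $g_t:E\to E$ be the restriction of $g$ to the $t$th coordinate, and let $q_t\in\End_R(M)$ be the restriction of $g_t$. The family $(q_t\mid t\in T)$ has the sum $g\restriction M^T$. If $T$ is large enough, some $q_t$ occurs in this family at least $\lambda(M,M)$ times, and is therefore summable. Since $pg_t=p$, the map $1-g_t$ takes $E$ into $M$, and it extends $1-q_t$. Lemma~\ref{l:invert}$(1)$ now shows that $p$ splits.
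\end{proof}

The case of left almost split maps rests on the following compactness theorem.

\begin{thm}\label{t:compact}
Let $\theta$ be an infinite cardinal, and let $A$ be a module such that the diagonal embedding $A\to A^W/\mathcal G$ splits for every $\theta^+$-complete filter $\mathcal G$ on any set $W$. Assume that $\theta$ is regular or that $\End_R(A)$ is local. Then a system of $\theta$ equations over $A$ is solvable in $A$, provided that all its subsystems of fewer than $\theta$ equations are.
\end{thm}

\begin{proof}
Index the equations by $\theta$ and put $\Lambda=[\theta]^{<\theta}$. For each $s\in\Lambda$, choose a solution $x^s$ of the equations in $s$. It is enough to find a mean $e$ on some $I\subseteq\Lambda$ which is fine, that is, vanishes on $A^{\{s\in I\,\mid\, i\notin s\}}$ for each $i<\theta$. Indeed, applying $e$ to $(x^s)_{s\in I}$, separately for each unknown, then solves the whole system.

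Proposition~\ref{p:almost} gives a mean $m$ on $\Omega=[\Lambda]^{<\theta}$ such that $(m\restriction A^{Y_s}\mid s\in\Lambda)$ is negligible, where $Y_s=\{S\in\Omega\mid s\notin S\}$. We distinguish two cases.

\smallskip

\emph{Case 1. For some infinite regular $\kappa\leq\theta$ and some $\Omega'\subseteq[\Lambda]^{<\kappa}$, the endomorphism $u=m\Delta_{\Omega'}$ is invertible.} If $\theta$ is regular, this holds with $\kappa=\theta$ and $\Omega'=\Omega$.

Put $I=[\theta]^{<\kappa}$. For $S\in\Omega'$, the set $\bigcup(S\cap I)$ belongs to $I$, by regularity of $\kappa$. Define $G:A^I\to A^{\Omega'}$ by $(Gx)(S)=x(\bigcup(S\cap I))$. Then $r=u^{-1}mG$ is a mean on $I$. For $s\in I$, the map $G$ takes $N_s$ into $A^{Y_s}$, because $s\in S$ implies $s\subseteq\bigcup(S\cap I)$. Hence $(r\varepsilon_s\mid s\in I)$ is negligible, and Proposition~\ref{p:exact} yields a fine mean on $I$.

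\smallskip

\emph{Case 2. There are no such $\kappa$ and $\Omega'$.} Then $\theta$ is singular, so $\End_R(A)$ is local. Define a mean $m'$ on $\theta$ by $m'(x)=m\bigl((x(|S|))_{S\in\Omega}\bigr)$. For $\alpha<\theta$, the set $\Omega'=\{S\in\Omega\mid |S|<\alpha\}$ is contained in $[\Lambda]^{<\kappa}$ for an infinite regular $\kappa<\theta$. So $m\Delta_{\Omega'}$ is not invertible, and therefore $m'\Delta_{\theta\setminus\alpha}=1-m\Delta_{\Omega'}$ is.

By Lemma~\ref{l:chain}, some mean on $\theta$ vanishes on all $A^\alpha$ with $\alpha<\theta$. The ordinals below $\theta$ form a subset $I$ of $\Lambda$, and $\{\beta<\theta\mid i\notin\beta\}=i+1$ for $i<\theta$. So this is a fine mean on $I$.
\end{proof}

Both halves of Auslander's question can now be answered.

\begin{thm}\label{t:main}\leavevmode
\begin{enumerate}
\item Let $R$ be a ring. A module is the domain of a left almost split map in $\ModR$ if and only if it is pure-injective and neg-isolated.
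\item Let $\mathcal A$ be a Grothendieck category. An object is the codomain of a right almost split map in $\mathcal A$ if and only if it is finitely presented and its endomorphism ring is local.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)$. Let $f:A\to B$ be left almost split. By Proposition~\ref{p:neg}, we only have to prove that $A$ is pure-injective. Suppose it is not. Then the pure embedding $A\to\PE(A)$ factorizes through $f$, so $f$ is a pure embedding. As $f$ does not split, some system over $A$ is solvable in $B$ but not in $A$. Choose such a system with the least number $\theta$ of equations. Then $\theta$ is infinite, and all subsystems of fewer than $\theta$ equations are solvable in $A$.

Let $\mathcal G$ be a $\theta^+$-complete filter on a set $W$. Our system has no solution in $A^W/\mathcal G$. Otherwise, after choosing representatives, each equation would hold on a set of coordinates belonging to $\mathcal G$, and a coordinate common to these $\theta$ sets would give a solution in $A$. It follows that the diagonal embedding $A\to A^W/\mathcal G$ does not factorize through $f$. Hence it splits.

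The ring $\End_R(A)$ is local, so Theorem~\ref{t:compact} applies. It shows that our system is solvable in $A$, a contradiction.

\smallskip

$(2)$. By Theorem~\ref{t:GP}, we may regard $\mathcal A$ as a full subcategory of $\ModR$ whose inclusion has a left adjoint $Q$. For a module map $h:X\to C$ with $C\in\mathcal A$, let $\bar h:QX\to C$ be its adjoint.

Let $f:B\to C$ be right almost split in $\mathcal A$; in particular, $\End(C)$ is local. By adjunction, a module map $h:X\to C$ factorizes through $f$ if and only if $\bar h$ is not a split epimorphism. We check the hypothesis of Proposition~\ref{p:sums}.

Let $(h_t:X\to C\mid t\in T)$ be a locally finite family of maps factorizing through $f$, and put $h=\sum_th_t$. Suppose that $\bar h$ has a section $\sigma$. The family defines a module map $X\to C^{(T)}$. Applying $Q$ to it and composing with $\sigma$, we get a morphism $k:C\to\coprod_TC$ in $\mathcal A$ whose composite with the codiagonal is $1_C$. Its components $k_t=\bar h_t\sigma$ lie in the radical of $\End(C)$. Direct limits in $\mathcal A$ are exact, so $C$ is the directed union of the subobjects $k^{-1}(\coprod_SC)$, with $S\subseteq T$ finite. One of them is non-zero, and the automorphism $1-\sum_{t\in S}k_t$ vanishes on it. This is impossible, so $h$ factorizes through $f$.

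Next we show:
\begin{itemize}
\item[$(\dagger)$] If $C=\varinjlim C_i$ in $\mathcal A$, then some $C_i\to C$ is a split epimorphism.
\end{itemize}
Let $X$ be the direct limit of the same system in $\ModR$, and $h:X\to C$ the canonical map. Then $\bar h$ is an isomorphism, so $h$ does not factorize through $f$. By Proposition~\ref{p:sums}, neither does some composite $F\to X\to C$ with $F$ a finitely presented module. The map $F\to X$ passes through some $C_i$. Hence $C_i\to C$ does not factorize through $f$, which proves $(\dagger)$.

Now let $Y=\varinjlim Y_i$ in $\mathcal A$. Given a morphism $C\to Y$, exactness of direct limits gives $C=\varinjlim(C\times_YY_i)$. By $(\dagger)$, the morphism factorizes through some $Y_i$. If a morphism $C\to Y_i$ becomes zero in $Y$, then $C=\varinjlim_{j\geq i}\Ker(C\to Y_j)$. By $(\dagger)$, it becomes zero in some $Y_j$. Thus $C$ is finitely presented.

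Conversely, let $C$ be finitely presented in $\mathcal A$, with $\End(C)$ local. For a finitely presented module $F$, let $H(F)$ consist of the maps $h:F\to C$ such that $\bar h$ is not a split epimorphism. As $\End(C)$ is local, $H$ is an additive subfunctor. Let $g:X\to C$ be given by Theorem~\ref{t:Kr}. Each morphism $X'\to C$ in $\mathcal A$ which is not a split epimorphism factorizes through $g$, hence through $\bar g$.

It remains to see that $\bar g$ has no section. Write $X=\varinjlim F_i$ with finitely presented modules $F_i$, so that $QX=\varinjlim QF_i$ in $\mathcal A$. A section of $\bar g$ would factorize through some $QF_i$. This is impossible, since the composite $F_i\to X\to C$ belongs to $H(F_i)$. So $\bar g$ is right almost split in $\mathcal A$.
\end{proof}

\begin{rem}
In the proof of pure-injectivity in $(1)$, the map $f$ was tested only against $\PE(A)$ and reduced powers of $A$. A \emph{definable} subcategory of $\ModR$, that is, a full subcategory closed under products, direct limits and pure submodules, is closed under both constructions \cite[\S3.4.1]{Pr}. Hence the domain of a map which is left almost split in any definable subcategory is pure-injective as well.
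\end{rem}

Together with Proposition~\ref{p:neg}, the theorem gives a finiteness statement on the left.

\begin{cor}
No left almost split map in $\ModR$ is a pure embedding. If a module is the domain of a left almost split map, then it is the domain of one with finitely presented cokernel.
\end{cor}

\section{$\lambda$-pure-injective modules}

For an infinite cardinal $\lambda$, call a module $A$ \emph{$\lambda$-pure-injective} if every $\lambda$-pure embedding with domain $A$ splits. For regular $\lambda$, these modules were studied in \cite{CS}. It is proved there, in ZFC, that $\aleph_1$-pure-injective modules are pure-injective, and a footnote suggests that the same should hold for each $\aleph_n$. This is a special case of the following result.

\begin{thm}\label{t:succ}
Let $\theta$ be an infinite cardinal and $A$ a $\theta^+$-pure-injective module. If $\theta$ is regular, or if $\End_R(A)$ is local, then $A$ is $\theta$-pure-injective.
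\end{thm}

\begin{proof}
As in the proof of Theorem~\ref{t:main}$(1)$, the diagonal embedding of $A$ into its reduced power by a $\theta^+$-complete filter is $\theta^+$-pure. So it splits. By Theorem~\ref{t:compact}, each $\theta$-pure embedding with domain $A$ is $\theta^+$-pure, and hence splits too.
\end{proof}

We do not know whether the assumption on $\End_R(A)$ can be omitted for singular $\theta$. The cardinals $\aleph_n$ are regular, so induction on $n$ gives the statement suggested in \cite{CS}.

\begin{cor}
Over any ring and for any $n<\omega$, every $\aleph_n$-pure-injective module is pure-injective.
\end{cor}

\end{document}
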